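# Born–Infeld AdS Heat Engines Beyond the High Temperature Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how non-linear electrodynamics affects the efficiency of holographic heat engines in every dimension $D\ge4$, without expanding in temperature, charge or coupling. When the pressures and the temperatures of the upper isobar are prescribed, the efficiency increases with the Born–Infeld parameter $\beta$ whenever $C_p/S\ge(D-2)(D-3)/(3D-7)$ at the start of the expansion stroke. The constant is sharp: below it the high temperature trend can reverse, and the Born–Infeld engine outperforms the Maxwell engine. We also give a necessary and sufficient condition for Maxwell theory to be the most efficient causal electrodynamics. When the volumes and the extreme temperatures are prescribed instead, Maxwell theory is always the least efficient, and the Born–Infeld efficiency always decreases with $\beta$.

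## 1 Introduction

If the cosmological constant is treated as a pressure, $p=-\Lambda/8\pi$, the mass of a black hole becomes an enthalpy [1], and the hole can drive a heat engine [2]. (We set $G=c=\hbar=k_B=1$.) For static holes the standard cycle is a rectangle in the $p$–$V$ plane. The hole expands from corner 1 to corner 2 at pressure $p_1$, and contracts from corner 3 to corner 4 at $p_4<p_1$. No heat flows on the isochores.

Johnson [3] asked how the efficiency $\eta$ responds when Maxwell theory is replaced by Born–Infeld theory, which returns to it as $\beta\to\infty$. He used two schemes from ref. [4]:

- **Scheme 1** fixes $(p_1,p_4,T_1,T_2)$.
- **Scheme 2** fixes $(T_2,T_4,V_2,V_4)$.

Evaluating a high temperature expansion for sample engines in $D=4,5$, he found that $\eta$ rises with $\beta$ in scheme 1 and falls in scheme 2. In scheme 1 the ratio to the Carnot efficiency, $\eta/\eta_C$, was found to fall.

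Exact formulae for $\eta$ have since become available [5, 6, 7]. They rank working substances on a cycle held fixed in the $p$–$V$ plane [7]; see ref. [8] for Born–Infeld-type theories, and ref. [9] for signs at first order in the Euler–Heisenberg coupling. In the two schemes, however, the cycle itself moves with $\beta$. The later studies of these schemes known to us, for dilatonic Born–Infeld [10] and logarithmic electrodynamics [11], rest on limiting expansions and sample parameters. Ref. [11] found the same trends at low and high temperature, and expected its results to extend to all theories of Born–Infeld type.

We prove the following for all $D\ge4$.

1. In scheme 1, $\eta$ increases with $\beta$ under a sharp condition on the specific heat. This holds for every $\beta$ above an explicit temperature. At lower temperatures the trend can reverse.
2. In scheme 1, Maxwell theory is optimal among causal theories exactly when its efficiency is at least $1-T_4/T_1$.
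3. In scheme 1, $\eta/\eta_C$ is not monotonic in $\beta$, even for the engine plotted in ref. [3].
4. In scheme 2, the trend holds at all temperatures and extends to all causal theories.

Our use of convexity as a consequence of causality follows refs. [12, 13], where it constrains other black hole quantities.

## 2 The Black Holes and Their Equation of State

Put $n=D-2$ and $k=n(n-1)/16\pi$, and let $\omega$ be the volume of the unit $n$-sphere. We normalize the charge parameter $q>0$ as in ref. [3] and keep it fixed. Gauss's law gives the electric displacement
$$\mathcal D=\sqrt{n(n-1)/2}\;\,q/r^{n}.$$
An electrodynamics enters only through its electric field $E(\mathcal D)$, or its energy density
$$\rho=\frac1{4\pi}\int_0^{\mathcal D}E\,d\mathcal D'. \tag{1}$$

We call a theory *causal* if $E$ is smooth, $E/\mathcal D\to1$ as $\mathcal D\to0$, and
$$0<\frac{d\ln E}{d\ln\mathcal D}\le1. \tag{2}$$
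This says that the electric Lagrangian is convex in $E^2$. In $D=4$, such a Lagrangian is the purely electric restriction of a causal self-dual theory [14]. Equation (2) makes $\rho$ strictly convex in $\mathcal D$. It also gives $E\le\mathcal D$, so $\rho$ is at most its Maxwell value $kq^2/r^{2n}$.

The metric is $ds^2=-Ydt^2+dr^2/Y+r^2d\Omega_n^2$, with
$$Y=1-\frac{m}{r^{n-1}}+\frac{16\pi p\,r^2}{n(n+1)}+\frac{16\pi}{n\,r^{n-1}}\int_r^\infty\rho\,r'^n\,dr'.$$
From now on $r$ is the horizon radius. Then $S=\omega r^n/4$ and $V=\omega r^{n+1}/(n+1)$, while $T=Y'/4\pi$ gives
$$\theta\equiv\frac{nT}{4}=rP,\qquad P\equiv p+K-\rho,\qquad K\equiv\frac{k}{r^2}. \tag{3}$$
Thus $T\,dS=P\,dV$.

Since $K\propto\mathcal D^{2/n}$, **$P$ is strictly concave in $\mathcal D$ along an isobar**. It tends to $p>0$ as $r\to\infty$. So if $P$ is positive at one radius, it is positive at all larger radii.

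We write $\tau=\ln r$ and use a dot for $d/d\tau$ at fixed $p$. We also write $\theta'=d\theta/dr$ and $R=-\dot\rho>0$.

Born–Infeld theory [15], whose AdS black holes were found in refs. [16], has $E=\mathcal D/\sqrt{1+\mathcal D^2/\beta^2}$. It is causal. Set
$$\mathcal D=\beta\tan\phi,\qquad s=\sin\phi,\qquad c=\cos\phi,\qquad a=\tan(\phi/2).$$
Then $\dot c=nc(1-c^2)$, and
$$\rho=\frac{\beta\mathcal D}{4\pi}\,a,\qquad R=\frac{n\beta\mathcal D}{4\pi}\,s=n(1+c)\rho,\qquad \dot R=-n(1+c^2)R. \tag{4}$$
The dependence on $\beta$ is described by
$$h\equiv\frac{\partial\rho}{\partial\beta}=\frac{\beta}{4\pi}\frac{(1-c)^2}{c}>0,\qquad \dot h=-n(1+c)^2h. \tag{5}$$

## 3 The Engine Efficiency

### 3.1 The Specific Heat

From equation (3),
$$\frac{C_p}{S}=\frac{nP}{\theta'},\qquad \theta'=P+\dot P,\qquad \dot P=R-2K. \tag{6}$$
We call a state *locally stable* if $P>0$ and $\theta'>0$. Our main condition is that corner 1 is locally stable and has
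$$\frac{C_p}{S}\ \ge\ \frac{n(n-1)}{3n-1}=\frac{(D-2)(D-3)}{3D-7}. \tag{7}$$
With subscripts labelling corners and $\kappa=2n/(3n-1)<1$, two equivalent forms are
$$\dot P_1\le\kappa\,\theta_1',\qquad\qquad p_1+\frac{2n-1}{n}K_1\ \ge\ \rho_1+\frac{n-1}{2n}R_1. \tag{8}$$

### 3.2 The Efficiency and Its Variation

We always assume $r_1<r_2$, $0<p_4<p_1$ and $T_4>0$, so that $T>0$ around the whole cycle. Let $P$ refer to the upper isobar, and let a bar denote the average over $V\in[V_1,V_2]$. The work is $(p_1-p_4)(V_2-V_1)$ and the heat input is $\int P\,dV$. Therefore
$$\eta=\frac{p_1-p_4}{\bar P},\qquad\qquad 1-\frac{T_4}{T_1}=\frac{p_1-p_4}{P_1}. \tag{9}$$
The first relation is the exact formula of ref. [5]. We write $\eta_0$ for the Maxwell efficiency and $\eta_S$ for that of uncharged holes.

Now vary $\rho$ at a rate $h(r)$, holding the data of scheme 1 fixed. By equation (3), the corners move at the rates $\delta r_i=r_ih_i/\theta_i'$. Define
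$$H=r^{n+1}h,\qquad \Delta=r^{n+1}-r_1^{n+1}.$$
Differentiating $\bar P\,(V_2-V_1)=\int P\,dV$ gives
$$\delta\ln\eta=\frac{(n+1)\,I}{\Delta_2\bar P},\qquad
I=\int_{\tau_1}^{\tau_2}H\,d\tau-(\bar P-P_1)\frac{H_1}{\theta_1'}-(P_2-\bar P)\frac{H_2}{\theta_2'}. \tag{10}$$
The integral is the response of a fixed cycle. The other two terms come from the motion of the corners, and they can outweigh it.

### 3.3 Two Estimates for the Moving Corners

In this subsection the theory is Born–Infeld, $h$ is given by (5), and condition (7) holds. We show that for all $r>r_1$,
$$\int_{\tau_1}^{\tau}H\,d\tau\ >\ (P-P_1)\frac{H_1}{\theta_1'}, \tag{11}$$
and
$$\int_{\tau_1}^{\tau}\dot P\,\Delta\,d\tau\ \le\ \theta'L,\qquad L\equiv\frac1r\int_{r_1}^r\Delta\,dr'. \tag{12}$$

**Proof of (11).** By (4), $K/R$ increases with $r$, so $\dot P/R=1-2K/R$ decreases. With (8) this gives $\dot P\le\kappa\theta_1'R/R_1$. It therefore suffices to show that
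$$g=H-\kappa H_1R/R_1$$
has a positive integral over every interval $[\tau_1,\tau]$.

The logarithmic derivative of $H/R$ is $n+1-2nc$, which decreases with $r$. Since $g(r_1)>0$, the function $g$ changes sign at most once, from positive to negative. So we need only check that its integral to infinity is non-negative.

Equations (4) and (5) give
$$-\frac{d}{d\tau}\left(\frac{\kappa H\rho}{R}\right)=\frac{2(3nc-1)}{(3n-1)(1+c)}\,H\ \le\ H,$$
because the prefactor increases with $c$ and equals one at $c=1$. As $H\rho/R\to0$ at infinity, we get $\int_{\tau_1}^\infty H\,d\tau\ge\kappa H_1\rho_1/R_1$. This is the statement $\int_{\tau_1}^\infty g\,d\tau\ge0$.

**Proof of (12).** Let $\Phi$ be the right side of (12) minus the left side. It vanishes at $r_1$. Using $\dot L=\Delta-L$,
$$\dot\Phi=(\Delta-L)(P+\mu\ddot P),\qquad \mu\equiv\frac{L}{\Delta-L}.$$
Integration by parts gives $\Delta-L=\Delta\langle r'\rangle/r>0$, where $\langle\cdot\rangle$ is the volume average over $[r_1,r]$.

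Put $\xi=r/r_1$, $u=\xi^n$ and $z=(u-1)/(u+1)$. Jensen's inequality, followed by $\xi^j+\xi^{n-j}\le1+u$, gives
$$0\le\mu\le r\Big\langle\frac1{r'}\Big\rangle-1=\frac1n\left(1-\frac{n+1}{1+\xi+\dots+\xi^n}\right)\le\frac zn.$$
Since $P>0$, it is enough to prove $P+(z/n)\ddot P\ge0$. By (4),
$$P+\frac zn\ddot P=p_1+\Big(1+\frac{4z}{n}\Big)K-\frac{\beta\mathcal D}{4\pi}\,(a+nzB),\qquad B\equiv s(1+c^2).$$

Define
$$\lambda=\frac{n}{2n-1}\Big(1+\frac{4z}n\Big)u^{-2/n}.$$
We have $\lambda\le1$, because $\ln u\ge2z$. Using $K=K_1u^{-2/n}$, $\mathcal D_1=u\mathcal D$ and (8),
$$p_1+\Big(1+\frac{4z}n\Big)K\ \ge\ \lambda\Big(p_1+\frac{2n-1}nK_1\Big)\ \ge\ \frac{\beta\mathcal D}{4\pi}\,G_n,$$
where
$$G_n\equiv\frac{n}{2n-1}\Big(1+\frac{4z}n\Big)u^{1-2/n}\Big(a_1+\frac{n-1}2s_1\Big).$$
So (12) follows from
$$G_n\ \ge\ a+nzB. \tag{13}$$
This involves only $n$ and two angles $0<\phi<\phi_1<\pi/2$, with $u=\tan\phi_1/\tan\phi$. We prove it next.

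### 3.4 An Inequality for Two Angles

**The case $n=2$.** Let $b=a_1$ and $\epsilon=b-a>0$. Define
$$d(a)=s-a=\frac{a(1-a^2)}{1+a^2},\qquad d_1=d(b).$$
The derivative of $d$ with respect to $a$ is $d'=c^2+c-1\le1$, and $B-a=d\,(2+d')$. Since $G_2=(1+2z)(b+d_1/3)$, inequality (13) becomes
$$\Big(\epsilon+\frac{d_1}3\Big)\Big(1+\frac1{2z}\Big)\ \ge\ d\,(2+d').$$

From $\tan\phi=2a/(1-a^2)$ we obtain
$$\frac{\epsilon}{2z}=\frac{a+b}{1+ab}-\frac{a+b}2\ \ge\ \frac{(a+b)(1+ab)}{(1+a^2)(1+b^2)}-\frac{a+b}2=\frac{d+d_1}{2}.$$
In terms of the positive numbers $y=\epsilon/d$ and $v=d_1/d$, it therefore suffices to show
$$X\equiv y+\frac12+\frac{5v}6+\frac{v(1+v)}{6y}\ \ge\ 2+d'.$$

If $v\ge3/2$, then $X\ge\frac74+y+\frac5{8y}\ge\frac74+\sqrt{5/2}>3$, and we are done.

If $v<3/2$, we use
$$d'-\frac{v-1}{y}=\frac{2\epsilon\,[\,2a+b(1-a^2)\,]}{(1+a^2)^2(1+b^2)}\le\frac{\epsilon\,(1+a)^2}{(1+a^2)^2}=\frac y2\,sc\,(1+s)\le\frac{7y}{16}.$$
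The first inequality is equivalent to $(1-a-b-ab)^2\ge0$. The second holds because $sc(1+s)$ is largest at $s=(1+\sqrt{13})/6$, where it equals $0.8696\ldots<7/8$. Hence
$$6y\,(X-2-d')\ \ge\ \tfrac{27}8y^2-(9-5v)\,y+(2-v)(3-v).$$
The discriminant of this quadratic in $y$ is $v(23v-45)/2<0$. This proves (13) for $n=2$.

**The case $n\ge3$.** Keep the two angles fixed. By the case $n=2$, it suffices to prove
$$\frac{G_n-G_2}{(n-2)s_1}\ \ge\ z+\frac18\ \ge\ \frac{zB}{s_1}. \tag{14}$$

For the right inequality, put $\zeta=1-u^{-2}=4z/(1+z)^2$, so that $s/s_1=\sqrt{1-\zeta c^2}$. Maximizing a quadratic in $c^2$ gives
$$\frac B{s_1}\le(1+c^2)\Big(1-\frac{\zeta c^2}2\Big)\le1+\frac{(1-\zeta/2)^2}{2\zeta}=1+\frac1{8z}\Big(\frac{1+z^2}{1+z}\Big)^2\le1+\frac1{8z}.$$

For the left inequality, $u\ge e^{2z}$ implies
$$(1+4z/n)\,u^{1-2/n}\ge1+2z+2(1-4/n^2)z^2.$$
Let $\alpha=a_1/s_1=1/(1+c_1)\in[\frac12,1]$. The left side of (14) is then at least $Z/(2n-1)$, where
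$$Z=\frac{(3n-1-2\alpha)(1+2z)}6+\frac{(n+2)(n-1+2\alpha)}{n}\,z^2.$$
The difference $Z-(2n-1)(z+\frac18)$ is linear in $\alpha$. At $\alpha=\frac12$ and $\alpha=1$ it equals, respectively,
$$(n+2)z^2-\frac{3n-1}3z+\frac{6n-5}{24},\qquad \frac{(n+1)(n+2)}nz^2-nz+\frac{2n-3}8.$$
The discriminants are $(32-33n)/18$ and $-(3n^2-5n-6)/2n$. Both are negative for $n\ge3$. This proves (14), and with it (13) and (12).

## 4 The Two Schemes

### 4.1 Scheme 1

Here $r_1$ and $r_2$ are found from the equation of state. Where there are several solutions we take the largest, which continues the branch used at high temperature in ref. [3]. Our first result holds on any locally stable branches.

#### 4.1.1 Monotonicity in $\beta$

**Result 1.** *Suppose that corners 1 and 2 are locally stable and that (7) holds at corner 1. Then $\partial\eta/\partial\beta>0$.*

To prove this, let $f=\Delta/\Delta_2$. Integrating (11) against $df$ gives
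$$\int_{\tau_1}^{\tau_2}H(1-f)\,d\tau>(\bar P-P_1)\frac{H_1}{\theta_1'}.$$
At $r=r_2$ the left side of (12) is $(P_2-\bar P)\Delta_2$. Also $H/r$ decreases with $r$, by (5). Therefore
$$(P_2-\bar P)\frac{H_2}{\theta_2'}\le\frac{H_2L_2}{\Delta_2}=\int_{\tau_1}^{\tau_2}H_2\,\frac{r}{r_2}\,f\,d\tau\le\int_{\tau_1}^{\tau_2}Hf\,d\tau.$$
Adding the two inequalities gives $I>0$ in (10), as required.

We can turn this into a condition on the prescribed data alone. Define
$$r_0=\sqrt{k/p_1},\qquad r_*=\max\Big\{r_0,\ (nkq^2/p_1)^{1/2n}\Big\},$$
$$\psi(r)=\frac{n-1}n\,p_1r+\Big(\frac{n-1}n\Big)^2\frac kr,\qquad T_*=\frac4n\max\Big\{2\sqrt{kp_1},\ \psi(r_*)\Big\}. \tag{15}$$

*If $T_1>T_*$, then for every $T_2>T_1$ the efficiency increases strictly from $\eta_S$ to $\eta_0$ as $\beta$ runs from $0$ to $\infty$.*

Indeed, $\theta(r_0)\le2\sqrt{kp_1}<\theta_1$, so $r_1>r_0$. For $r>r_0$ we have $\theta'=p_1-K+R-\rho>0$. Both corners are thus locally stable and depend smoothly on $\beta$.

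Suppose that (8) failed. Since $R\le2n\rho$, we would have
$$p_1+\frac{2n-1}nK_1<n\rho_1\le\frac{nkq^2}{r_1^{2n}}.$$
This implies both $r_1<r_*$ and $\theta_1<\psi(r_1)$. But $\psi$ increases for $r\ge r_0$, so $T_1<T_*$, a contradiction. The limiting values of $\eta$ follow from $\rho\to0$ as $\beta\to0$ and $\rho\to kq^2/r^{2n}$ as $\beta\to\infty$.

The engine of ref. [3] has $D=5$, $p_1=5$ and $q=0.1$, which give $T_*\approx2.06$. Its value $T_1=50$ is far inside this range.

#### 4.1.2 Reversal of the Trend

**Result 2.** *Suppose that corner 1 of the Maxwell engine satisfies*
$$n\rho_1>p_1+(3n-2)K_1. \tag{16}$$
*Then for each sufficiently large $T_2$ we have $\partial\eta/\partial\beta<0$ and $\eta>\eta_0$ for all sufficiently large $\beta$. In no dimension can the constant in (7) be lowered.*

First, such isobars contain no phase transition. Condition (16) and $P_1>0$ imply $\rho_1>K_1$ and $p_1>2K_1$, and these inequalities persist at large $\beta$. Hence $R-\rho\ge\rho>K$ for $r\le r_1$, while $p_1>K$ for $r\ge r_1$. So $\theta'>0$ at every radius.

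As $\beta\to\infty$, equation (5) gives $H/H_1\to(r_1/r)^{3n-1}$. If we then send $T_2\to\infty$, we have $\bar P\to p_1$, and the last term of (10) vanishes. Thus
$$\lim_{T_2\to\infty}\ \lim_{\beta\to\infty}\frac I{H_1}=\frac1{3n-1}-\frac{\rho_1-K_1}{p_1-K_1+(2n-1)\rho_1}.$$
This is negative exactly when (16) holds. The efficiency then approaches $\eta_0$ from above.

For sharpness, fix $x=\rho_1/p_1\in(1/n,1)$ and let $K_1/p_1\to0$. Condition (16) eventually holds, and
$$\frac{C_p}S\to\frac{n(1-x)}{1+(2n-1)x}.$$
These limits fill the whole interval between $0$ and $n(n-1)/(3n-1)$. This proves Result 2.

The temperature $T_*$ is also asymptotically sharp. As $q\to\infty$ at fixed $p_1$, the Maxwell equation of state becomes
$$\frac{\theta}{p_1r_*}=w-\frac{w^{1-2n}}n,\qquad w=\frac r{r_*},$$
and $T_*$ corresponds to $w=1$. If $T_1/T_*$ is fixed below one, then $w_1$ tends to a limit below one and $K_1/p_1\to0$. Since $n\rho_1/p_1=w_1^{-2n}$, condition (16) holds at large $q$.

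For flat horizons the threshold is exact at every $q$. The same arguments apply with $K=0$, and give monotonicity above, and reversal below,
$$T_*=\frac{4(n-1)}{n^2}\,p_1\,(nkq^2/p_1)^{1/2n}.$$

As a spherical example, take $D=4$, $8\pi p_1=20$ and $q=4$, with Maxwell radii $r_1=1$ and $r_2=5$. Choose $p_4$ close enough to $p_1$ that $T_4>0$. Then
$$8\pi P_1=5,\qquad 8\pi\theta_1'=67,\qquad 8\pi\bar P=20-\tfrac{33}{155},\qquad P_2>\bar P.$$
At large $\beta$ this gives $I/H_1<\frac15-\frac{14.7}{67}<0$. Here $T_1=5/4\pi$, which is more than thirty times the critical temperature $\sqrt6/18\pi q$ of ref. [17].

#### 4.1.3 All Causal Theories

**Result 3.** *Let $A$ be a causal theory whose corner 1 is locally stable. Then $\eta_B\le\eta_A$ for every causal theory $B$ with $\rho_B\le\rho_A$ that realizes the prescribed data, if and only if*
$$\eta_A\ \ge\ 1-T_4^A/T_1. \tag{17}$$

When $A$ is Maxwell theory, every causal theory has $\rho_B\le\rho_A$. So (17) decides whether Maxwell theory is optimal.

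Suppose that (17) holds. By (9), this means $P_A(r_1^A)\ge\bar P_A$. By concavity, $P_A-\bar P_A$ is first non-negative and then negative along the stroke. Its total integral is zero, so
$$\int_{r_1^A}^r(P_A-\bar P_A)\,dV\ge0\qquad\text{for } r_1^A\le r\le r_2^A. \tag{18}$$
Since $\theta_B\ge\theta_A$, the largest roots obey $r_i^B\le r_i^A$. On $[r_1^B,r_1^A]$ we have $\theta_B\ge\theta_1$, and hence
$$P_B\ge\theta_1/r_1^A=P_A(r_1^A)\ge\bar P_A.$$
On any remaining part of $B$'s stroke we use $P_B\ge P_A$ and (18). Together these give $\bar P_B\ge\bar P_A$, which is $\eta_B\le\eta_A$.

Suppose instead that (17) fails, so that $\bar P>P_1$ for $A$. Pick $\hat r\in(r_1,r_2)$. Let $\chi(\mathcal D)$ be smooth, non-decreasing and eventually constant, vanishing exactly for $\mathcal D\le\mathcal D(\hat r)$. For small $\varepsilon>0$, the field $E_B=(1-\varepsilon\chi)E_A$ satisfies (2).

Its energy density is $\rho_A-\varepsilon h$, where $h$ is non-increasing in $r$, positive at $r_1$, and zero beyond $\hat r$. Corner 2 does not move, and (10) gives
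$$\frac I{H_1}\le\frac{(\hat r/r_1)^{n+1}-1}{n+1}-\frac{\bar P-P_1}{\theta_1'}.$$
This is negative for $\hat r$ near $r_1$. Lowering $\rho$ by $\varepsilon h$ therefore raises the efficiency, which completes the proof.

By concavity, (17) holds for every $T_2>T_1$ exactly when $\dot P_1\le0$, that is, when $C_p\ge(D-2)S$ at corner 1. For Maxwell theory this reads $r_1^{2n-2}\ge nq^2$, which the engine of ref. [3] satisfies.

#### 4.1.4 Comparison with Carnot

As in ref. [3], put $\eta_C=1-T_4/T_2$. This is the Carnot efficiency when $T$ increases with $r$ along both isobars. Since $T_4=T_1-4r_1(p_1-p_4)/n$, we have
$$\frac{\partial T_4}{\partial\beta}=-(T_1-T_4)\frac{h_1}{\theta_1'}.$$
So $\eta_C$ increases with $\beta$ whenever corner 1 is locally stable. Combining this with (10),
$$\frac{\partial}{\partial\beta}\ln\frac\eta{\eta_C}=\frac{h_1}{\theta_1'}\left(\Theta-\frac{T_1-T_4}{T_2-T_4}\right),\qquad \Theta\equiv\frac{(n+1)\,I\,\theta_1'}{\Delta_2\,\bar P\,h_1}. \tag{19}$$
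The quantity $\Theta$ does not depend on $p_4$, and it is positive under the hypotheses of Result 1. At any such $\beta$, the ratio $\eta/\eta_C$ is therefore *increasing* if $p_4$ is close enough to $p_1$.

Both signs occur for the engine of ref. [3], which has $p_4=3$, $T_1=50$ and $T_2=60$. Along its upper isobar, for every $\beta$, we have $K/p_1<4.3\times10^{-4}$ and $R/p_1<10^{-8}$. It follows that:

- the ratios $\theta_1'/\bar P$ and $5r_2/6r_1$ are within $10^{-3}$ of one;
- the corner terms of $I$ contribute less than $0.004$ to $\Theta$.

To within $0.01$, then, $\Theta$ equals $\bar h/h_1$ evaluated at $\xi=r_2/r_1=6/5$, and the temperature ratio in (19) equals $2/3$. By (5), $h\propto r^{-3}$ as $\beta\to0$ and $h\propto r^{-12}$ as $\beta\to\infty$. In these two limits,
$$\frac{\bar h}{h_1}\to\frac{4(\xi-1)}{\xi^4-1}\approx0.745,\qquad\qquad\frac{\bar h}{h_1}\to\frac{\xi^4+1}{2\xi^8}\approx0.357.$$

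Thus $\eta/\eta_C$ rises at small $\beta$, falls at large $\beta$, and attains its maximum at a finite non-zero value. The plots in ref. [3] cover $\beta\ge10^{-2}$, where $\mathcal D/\beta<0.05$ throughout the cycle. They show only the weak-field side of this maximum.

### 4.2 Scheme 2

Now the radii are fixed, and equation (3) determines the pressures:
$$p_1=\frac{nT_2}{4r_2}-K_2+\rho_2,\qquad p_4=\frac{nT_4}{4r_1}-K_1+\rho_1. \tag{20}$$
The heat absorbed and the heat rejected are
$$Q_H=\int_{V_1}^{V_2}\Big(\frac{nT_2}{4r_2}+K-K_2\Big)dV-\int_{V_1}^{V_2}(\rho-\rho_2)\,dV,$$
$$Q_C=\int_{V_1}^{V_2}\Big(\frac{nT_4}{4r_1}+K-K_1\Big)dV+\int_{V_1}^{V_2}(\rho_1-\rho)\,dV.$$
In each line the first integral does not depend on the electrodynamics. By (1), both $\rho-\rho_2$ and $\rho_1-\rho$ are integrals of $E/4\pi$ over fixed, positively oriented intervals of $\mathcal D$. Lowering $E$ therefore raises $Q_H$ and lowers $Q_C$. Both heats are positive for an engine, and $\eta=1-Q_C/Q_H$, so we have shown:

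**Result 4.** *Let two causal theories give engines with the same scheme 2 data, and let $E_B\le E_A$ on $[\mathcal D_2,\mathcal D_1]$. Then $\eta_B\ge\eta_A$, with equality only if the two fields agree on that interval.*

The Born–Infeld field increases strictly with $\beta$, and $\eta_C$ is fixed in this scheme. So $\eta$ and $\eta/\eta_C$ decrease strictly with $\beta$, at all temperatures.

Suppose that the uncharged and Maxwell cycles both have $0<p_4<p_1$. By (20), so does the cycle of every causal theory, and
$$\eta_0\le\eta<\eta_S.$$
Born–Infeld theory takes each value in this range exactly once as $\beta$ runs over $(0,\infty]$.

## 5 Closing Remarks

The trends seen at high temperature in ref. [3] have different standing. The scheme 2 trend is universal, since a weaker electric field increases the heat absorbed and reduces the heat rejected. The scheme 1 trend is a competition between the change in the equation of state and the motion of the corners, controlled by $C_p/S$ at corner 1:

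| $C_p/S$ at corner 1 | Behaviour in scheme 1 |
|---|---|
| At least $D-2$ | No causal theory of lower energy density is more efficient. |
| From $\frac{(D-2)(D-3)}{3D-7}$ up to $D-2$ | Lowering $\beta$ reduces $\eta$, but for short strokes other causal deformations that lower $\rho$ raise it. |
| Below $\frac{(D-2)(D-3)}{3D-7}$ | There are engines for which lowering $\beta$ raises $\eta$. |

The lower threshold is $2/5$ in four dimensions and $3/4$ in five.

For spherical horizons at finite charge, a gap remains between the sufficient conditions (7) and (16). Equation (10) decides any given cycle in that gap, but we have not found the boundary in closed form. It would also be interesting to know how a Gauss–Bonnet term [4] shifts the two thresholds.

## References

1. D. Kastor, S. Ray and J. Traschen, "Enthalpy and the Mechanics of AdS Black Holes," arXiv:0904.2765.
2. C. V. Johnson, "Holographic Heat Engines," arXiv:1404.5982.
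3. C. V. Johnson, "Born–Infeld AdS Black Holes as Heat Engines," arXiv:1512.01746.
4. C. V. Johnson, "Gauss–Bonnet Black Holes and Holographic Heat Engines Beyond Large N," arXiv:1511.08782.
5. C. V. Johnson, "An Exact Efficiency Formula for Holographic Heat Engines," arXiv:1602.02838.
6. R. A. Hennigar, F. McCarthy, A. Ballon and R. B. Mann, "Holographic heat engines: general considerations and rotating black holes," arXiv:1704.02314.
7. F. Rosso, "Holographic heat engines and static black holes: a general efficiency formula," arXiv:1801.07425.
8. L. Balart and S. Fernando, "Thermodynamics and Heat Engines of Black Holes with Born–Infeld-type Electrodynamics," arXiv:2103.15040.
9. U. Anwar, A. Jawad, S. Noori Gashti, S. Shaymatov and N. Myrzakulov, "Analytic Admissibility Bounds for Weak-Field-Controlled Euler–Heisenberg–AdS Black-Hole Heat Engines," arXiv:2612.44352.
10. C. Bhamidipati and P. K. Yerra, "Heat Engines for Dilatonic Born–Infeld Black Holes," arXiv:1606.03223.
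11. S. Zarepour, "Holographic Heat Engines Coupled with Logarithmic U(1) Gauge Theory," arXiv:2110.12880.
12. Y. Abe, M. Médevielle, T. Noumi and K. Yoshimura, "Causality Constraints on Black Hole Thermodynamics in Nonlinear Electrodynamics," arXiv:2505.23483.
13. J. G. Russo and P. K. Townsend, "Black holes and causal nonlinear electrodynamics," arXiv:2601.07789.
14. J. G. Russo and P. K. Townsend, "Causal Self-Dual Electrodynamics," arXiv:2401.06707.
15. M. Born and L. Infeld, "Foundations of the new field theory," Proc. Roy. Soc. Lond. A **144** (1934) 425.
16. S. Fernando and D. Krug, Gen. Rel. Grav. **35** (2003) 129; T. K. Dey, Phys. Lett. B **595** (2004) 484; R.-G. Cai, D.-W. Pang and A. Wang, Phys. Rev. D **70** (2004) 124034.
17. D. Kubizňák and R. B. Mann, "P–V criticality of charged AdS black holes," JHEP **07** (2012) 033.
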